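\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ba}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\bk}{\mathbb K}
\newcommand{\br}{\mathbb R}
\newcommand{\mh}{\mathcal H}
\newcommand{\ml}{\mathcal L}
\newcommand{\mpp}{\mathcal P}
\newcommand{\ms}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mp}{\widetilde{\mathrm{SL}}_2}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\So}{\mathrm{So}}
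\newcommand{\Nm}{\mathrm{Nm}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[Bessel Periods of Nontempered Cusp Forms on $\SO_5$]{Bessel Periods of Nontempered Cusp Forms on $\SO_5$: A Proof by Spectral Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Qiu's Bessel period formula for the nontempered cuspidal representations of $\SO(3,2)$ and $\SO(4,1)$, together with his local and global nonvanishing criteria. The regularized unipotent integral is treated as the density of a spectral measure. For Soudry packets the formula then follows from a Rankin--Selberg unfolding, on all these groups at once and with no global theta lifting. For Saito--Kurokawa packets the required local identity follows from Fourier inversion and positivity.
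\end{abstract}
\maketitle

The conjectures of Gan, Gross and Prasad \cite{ggp12} tie periods of automorphic forms on classical groups to special values of $L$-functions. Their refinements \cite{ii10,liu16} ask for an exact factorization of the squared period into local integrals of matrix coefficients. For tempered cusp forms on $\SO_5\times\SO_2$, such a factorization is due to Furusawa and Morimoto \cite{fm21,fm24}.

The nontempered cusp forms on $\SO_5$ were treated by Qiu \cite{qiu}, who regularized the divergent local integrals and proved an exact formula. A general nontempered conjecture was formulated later in \cite{ggp20}. Recent work on it for orthogonal groups, such as \cite{ccw26,hk26}, concerns multiplicities and nonvanishing, and we know of no second proof of Qiu's formula. The present paper gives a simpler proof of his whole main theorem. We begin with its statement.\\

Fix a number field $F$, with adele ring $\ba$, and a nontrivial character $\psi$ of $\ba/F$. Consider a quadratic space of dimension $5$ and determinant $1$ of the form
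\[
V=Fv_+\oplus U\oplus Fv_-,\qquad U=Fv_0\oplus V_0,\qquad d:=q(v_0)\neq0,
\]
where $v_+,v_-$ is a hyperbolic pair orthogonal to $U$, and $V_0$ is orthogonal to $v_0$. The bilinear form is $q(x,y)=q(x+y)-q(x)-q(y)$. Put $G=\SO(V)$, $E=F[X]/(X^2-d)$ and $T=\SO(V_0)\cong E^\times/F^\times$. We view $U$ as the unipotent radical of the stabilizer of $Fv_+$, with characters $\psi_x(u)=\psi(q(x,u))$ for $x\in U$. The Bessel subgroup is $\mathrm R=U\rtimes T$.

Given an irreducible cuspidal representation $\Pi$ of $G(\ba)$ and a unitary character $\chi$ of $[T]=T(F)\bs T(\ba)$, the Fourier coefficients and the Bessel period of $f\in\Pi$ are
\[
\ell_x(f)=\int_{[U]}f(u)\psi_x(u)\,\dd u,\qquad P(f)=P_\chi(f)=\int_{[T]}\ell_{v_0}(tf)\chi(t)\,\dd t .
\]
All adelic groups carry Tamagawa measures. The local counterparts of $P$ are the space
\[
\mh_v(\chi_v)=\Hom_{\mathrm R(F_v)}\big(\Pi_v\otimes(\psi_{v_0}\boxtimes\chi_v),\bc\big)
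\]
and the integral
\[
\mpp_v(s;f_1,f_2)=\int_{T(F_v)}\Big[\int_{U(F_v)}(utf_1,f_2)\psi_{v_0}(u)\,\dd u\Big]\chi_v(t)\Delta(t)^s\,\dd t .
\]
As in \cite{qiu}, the inner integral means the value at $v_0$ of a Fourier transform taken in the sense of distributions. The height $\Delta$ is $1$ if $T(F_v)$ is compact. If $T(F_v)=F_v^\times$, then $\Delta(a)$ is $\min(|a|,|a|^{-1})$ for finite $v$ and $(|a|+|a|^{-1})^{-1}$ for infinite $v$. Put
\[
L(s,\Pi,\chi)=\frac{L(s+\frac12,\Pi\times\chi)}{L(s+1,\Pi,\ad)L(s+1,\chi_E)},\qquad
\mpp_v^\sharp=\frac{\mpp_v(s;\cdot,\cdot)}{\zeta_v(2)\zeta_v(4)L(s,\Pi_v,\chi_v)}\Big|_{s=0}.
\]
Here $\zeta=\zeta_F$, $\chi_E$ is the quadratic character of $E/F$, and $L$-functions are complete. Their factors are those of the Arthur parameter and are written out in \eqref{Lsk} and \eqref{Lso}.

Two families of $\Pi$ are considered. They are specified by almost all Euler factors of the degree four $L$-function:
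\begin{align*}
\Pi\in\SK(\pi,\mu):&\quad L^S(s,\Pi)=L^S(s,\pi)L^S(s+\tfrac12,\mu)L^S(s-\tfrac12,\mu),\\
\Pi\in\So(\eta):&\quad L^S(s,\Pi)=L^S(s+\tfrac12,\eta)L^S(s-\tfrac12,\eta).
\end{align*}
For the Saito--Kurokawa packet $\SK(\pi,\mu)$, $\pi$ is a cuspidal representation of $\PGL_2(\ba)$ and $\mu$ is a Hecke character with $\mu^2=1$. In this case set $\beta=0$ and $\beta_v=1$. For the Soudry packet $\So(\eta)$, $K/F$ is a quadratic field extension and $\eta$ is a character of $\ba_K^\times/K^\times\ba^\times$. In this case set $\beta=2$ if $\eta$ equals its Galois conjugate $\eta^{-1}$ and $\beta=1$ otherwise, and define $\beta_v$ from $\eta_v$ by the same rule.

\begin{theorem*}[Qiu]
Let $\Pi$ be cuspidal and lie in $\SK(\pi,\mu)$ or in $\So(\eta)$.
\begin{itemize}
\item[(1)] At every place, $\mh_v(\chi_v)\neq0$ exactly when $\ord_{s=0}L(s,\Pi_v,\chi_v)\leq0$ and $\mpp_v^\sharp\neq0$.
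\item[(2)] $P\neq0$ exactly when $L(0,\Pi,\chi)\neq0$ and $\mh_v(\chi_v)\neq0$ for every $v$.
\item[(3)] If $P\neq0$ and $f_1,f_2\in\Pi$ are decomposable, then $\mpp_v^\sharp(f_{1,v},f_{2,v})=2^{\beta_v}$ for almost all $v$, and
\[
P(f_1)\overline{P(f_2)}=2^\beta\zeta(2)\zeta(4)L(0,\Pi,\chi)\prod_v2^{-\beta_v}\mpp_v^\sharp(f_{1,v},f_{2,v}).
\]
\end{itemize}
\end{theorem*}

Our starting point is that the inner integral in $\mpp_v$ is the density of the spectral measure of $\Pi_v$ restricted to $U(F_v)$. It is therefore a positive semidefinite Hermitian form. We show that when this form has finite rank, it accounts for all Bessel functionals (Proposition~\ref{finiterank}). This gives (1) at finite and infinite places alike, without the twisted Jacquet module computations of \cite{gg09,gs15} that are quoted in \cite{qiu}.

For Saito--Kurokawa packets we keep Qiu's reduction to $\Mp$. We use the same outside results as he does: the theta lifting description of the packet, Waldspurger's theory, the Rallis inner product formula and the Whittaker period formula. The local identity, Proposition~\ref{sklocal}, is also his. It is derived in \cite{qiu} from a theory of quadratic Fourier transforms and from asymptotics of Whittaker functions. Here it follows from Fourier inversion, the Cauchy--Schwarz inequality and the trivial bound for matrix coefficients. For other transfers of local periods through the Weil representation, see \cite{fm21,gw24}.

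For Soudry packets the proof is different. The unramified components force the Fourier expansion of $\Pi$ onto a single orbit, and the Petersson norm then unfolds to an Euler product. One unramified computation and one equidistribution lemma thus replace the similitude and quaternionic theta liftings, their inner product formulas and measure decompositions, and the separate treatment of $\SO(4,1)$. No construction of the packets \cite{soudry88,gs15} is needed. The model is the Rankin--Selberg computation of Whittaker coefficients on $\GL_n$ \cite{js81}, in the form given by Lapid--Mao \cite{lm15} and Sakellaridis--Venkatesh \cite{sv17}. The comparison of global Fourier coefficients with local spectral measures goes back to Howe \cite{howe81}, and cusp forms with one orbit of coefficients were studied by Li \cite{li89}.

No lemma or proposition of \cite{qiu} is assumed below.

\section{Preliminaries}

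A representation means its space of smooth vectors. At archimedean places this has its Fr\'echet topology, and functionals are continuous. Characters are unitary and absolute values are normalized. We write $\Pi=\otimes\Pi_v$ with respect to spherical unit vectors $f_v^0$, the local inner products multiplying to the Petersson product. The letter $S$ denotes a sufficiently large finite set of places, and a superscript $S$ removes the Euler factors in $S$.

We use the uniqueness of Bessel functionals \cite[Cor.~15.3]{ggp12}, \cite{jsz10}: $\dim\mh_v(\nu)\leq1$ for every character $\nu$ of $T(F_v)$.

\subsection{The parabolic subgroup}

The stabilizer of $Fv_+$ is $Q=U\rtimes M$, where $M=\GL_1\times\SO(U)$, and $u\in U$ sends $x\in U\subset V$ to $x-q(u,x)v_+$. For $m=(a,h)\in M$ put $|m|=|a|$ and $xm=ah^{-1}x$. Then
\[
mum^{-1}=ahu,\qquad \psi_x(mum^{-1})=\psi_{xm}(u).
\]
Let $U^\circ=\{x\in U:q(x)\neq0\}$. Over $F$ or $F_v$, Witt's theorem shows that the $M$-orbits in $U^\circ$ are classified by the square class of $q(x)$. The stabilizer of $v_0$ is $H=T\sqcup T\iota$, where $\iota=(-1,h)\in M(F)$, $hv_0=-v_0$ and $\iota t\iota^{-1}=t^{-1}$. Automorphy gives
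\begin{equation}\label{automorphy}
\ell_{x\gamma}(f)=\ell_x(\gamma f)\quad(\gamma\in M(F)),\qquad P_{\chi^{-1}}(f)=P_\chi(\iota f).
\end{equation}

\subsection{Tamagawa measures}

Local vector spaces have their self-dual measures. The volume of $[G]$ is $2$, and $m\mapsto|m|$ carries the measure of $[M]$ to $2\,\dd y/y$ on $\br_{>0}$.

Let $\Omega_v=v_0M(F_v)$, an open subset of $U(F_v)$. The map $T(F_v)\bs M(F_v)\to\Omega_v$ is two-to-one, and we define an invariant measure on its source by
\begin{equation}\label{localmeasure}
\int_{T(F_v)\bs M(F_v)}\phi(v_0m)|m|^3\,\dd m_v=2\int_{\Omega_v}\phi(x)\,\dd x .
\end{equation}
These measures come from an invariant $F$-rational gauge form, namely $a^{-3}$ times the pullback of $\dd x$. Suppose that $E$ is a field. Then $[T]$ has volume $2$. Inserting the convergence factors of $\GL_1$ and of $T$, we find that the quotient of Tamagawa measures on $T(\ba)\bs M(\ba)$ is
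\begin{equation}\label{globalmeasure}
\frac{L^S(1,\chi_E)}{\Res_{s=1}\zeta^S(s)}\prod_{v\in S}\dd m_v\prod_{v\notin S}\frac{\zeta_v(1)}{L(1,\chi_{E_v})}\,\dd m_v .
\end{equation}

\subsection{Equidistribution}

The next lemma plays the role of the residue of an Eisenstein series. Its proof is Margulis' thickening argument (see \cite{em93}).

\begin{lemma}\label{equi}
For a smooth cusp form $f$ on $[G]$,
\[
(f,f)=\lim_{s\to0^+}s\int_{m\in[M],\ |m|\leq1}\int_{[U]}|f(um)|^2\,\dd u\,|m|^s\,\dd m .
\]
\end{lemma}
\begin{proof}
Fix an infinite place $v_1$ and parametrize $A=\br_{>0}\subset\GL_1(F_{v_1})\subset M(\ba)$ as $\{a_y\}$, with $|a_y|=y$. Let $Q^1\subset Q(\ba)$ be the kernel of $um\mapsto|m|$, and let $\dd p$ be the invariant probability measure on $Q(F)\bs Q^1$. The expression under the limit is $2s\int_0^1e(y)y^{s-1}\dd y$, where $e(y)=\int|f(pa_y)|^2\dd p$. So it suffices to show that $e(y)\to\frac12(f,f)$ as $y\to0$.

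Let $\bk$ be a compact open subgroup of the finite adelic points of $G$ that fixes $f$, and let $U^-$ be opposite to $U$. Let $b$ be uniformly distributed in a small neighborhood of $1$ in $AU^-(F_\infty)\bk$. For $y\leq1$ the element $a_y^{-1}ba_y$ stays small, and $|f|^2$ is bounded and uniformly continuous. Hence the mean of $|f(pba_y)|^2$ over $p$ and $b$ approximates $e(y)$ as closely as we wish, uniformly in $y\leq1$. The set $(Q^1\cap Q(F_\infty))AU^-(F_\infty)\bk$ is open in $G(\ba)$, and $\dd p$ is invariant under its first factor. So the distribution of $pb$ has a density $\delta\in L^1([G])$.

By the Howe--Moore theorem \cite{hm79}, matrix coefficients of the noncompact simple group $G(F_{v_1})^\circ$ vanish at infinity on the orthogonal complement of its fixed vectors. Approximating $\delta$ by bounded functions, we get
\[
\int_{[G]}\delta(g)|f(ga_y)|^2\,\dd g\longrightarrow\int_{[G]}\delta(g)f_0(g)\,\dd g,
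\]
where $f_0$ is the projection of $|f|^2$ to the fixed vectors. By strong approximation for $\Spin(V)$, the function $f_0$ factors through the spinor norm $[G]\to\ba^\times/F^\times\ba^{\times2}$. Since $Q^1$ maps onto this compact group, the spinor norm of $pb$ is Haar distributed. The limit is therefore the mean value of $f_0$, which is $\frac12(f,f)$.
\end{proof}

\section{Regularized Local Bessel Period Integrals}

Until Section~\ref{reduction} we fix a place $v$ and put $k=F_v$. We identify groups with their $k$-points and mostly drop the subscript $v$. The representation $\Pi$ is irreducible and unitary.

\subsection{The $U$-integration}

By the spectral theorem for the abelian group $U$, there are complex measures $\rho_{f_1,f_2}$ on $U$, of total variation at most $\|f_1\|\|f_2\|$, such that
\[
(uf_1,f_2)=\int_U\psi_x(u)^{-1}\,\dd\rho_{f_1,f_2}(x),\qquad \rho_{f,f}\geq0 .
\]
Thus $\rho_{f_1,f_2}$ is the distributional Fourier transform of the matrix coefficient.

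\begin{lemma}\label{density}
On $U^\circ$ we have $\rho_{f_1,f_2}=B_x(f_1,f_2)\,\dd x$ with a smooth density. Each $B_x$ is a positive semidefinite Hermitian form, continuous locally uniformly in $x$, and
\begin{equation}\label{equivariance}
B_x(uf_1,f_2)=\psi_x(u)^{-1}B_x(f_1,f_2),\qquad B_x(mf_1,mf_2)=|m|^3B_{xm}(f_1,f_2).
\end{equation}
\end{lemma}
\begin{proof}
For Borel sets $Y$ we have $\rho_{mf_1,mf_2}(Y)=\rho_{f_1,f_2}(Ym)$, and the orbit maps $M\to U^\circ$ are submersions. If $k$ is nonarchimedean, $\rho_{f_1,f_2}$ is invariant under a compact open subgroup of $M$. The orbits of this subgroup in $U^\circ$ are open, and on each of them an invariant measure is a multiple of $\dd x$.

If $k$ is archimedean, the derivative of $\rho_{f_1,f_2}$ along the vector field of $X\in\mathrm{Lie}\,M$ is $\rho_{Xf_1,f_2}+\rho_{f_1,Xf_2}$. These fields span the tangent spaces of $U^\circ$. So, locally, every partial derivative of $\rho_{f_1,f_2}$ is a measure, with mass bounded by a finite sum of terms $\|D_1f_1\|\|D_2f_2\|$ with $D_i$ in the enveloping algebra. Sobolev's lemma gives a smooth density obeying bounds of the same kind. The other assertions are inherited from the measures.
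\end{proof}

Write $B=B_{v_0}$, or $B_v$ when the place matters. By definition, the inner integral in $\mpp_v(s;f_1,f_2)$ is $B(tf_1,f_2)$.

\subsection{Bessel functionals}

Let $\Lambda_x$ be the space of functionals on $\Pi$ with $\lambda(uf)=\psi_x(u)^{-1}\lambda(f)$. For $\phi\in C_c^\infty(U)$ write $\phi(x)=\int\hat\phi(u)\psi_x(u)^{-1}\dd u$, and put $\phi*f=\int\hat\phi(u)\,uf\,\dd u$. This converges in $\Pi$, since $uf$ grows at most polynomially in every seminorm. We have
\begin{equation}\label{cutoff}
\lambda(\phi*f)=\phi(x)\lambda(f)\quad(\lambda\in\Lambda_x),\qquad \rho_{\phi*f_1,f_2}=\phi\,\rho_{f_1,f_2}.
\end{equation}
Let $\Pi_\Omega$ be the span of the vectors $\phi*f$ with $\phi\in C_c^\infty(\Omega)$. For $f\in\Pi_\Omega$ the measure $\rho_{f,f}$ has compact support in $\Omega$, so
\begin{equation}\label{plancherel}
(f,f)=\int_\Omega B_x(f,f)\,\dd x\qquad(f\in\Pi_\Omega).
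\end{equation}
Call a subspace $\Lambda\subset\Lambda_{v_0}$ \emph{separating} if the only $f\in\Pi_\Omega$ with $\lambda(mf)=0$ for all $\lambda\in\Lambda$ and $m\in M$ is $f=0$.

\begin{lemma}\label{separating}
A finite-dimensional, $H$-stable, separating subspace $\Lambda$ is equal to $\Lambda_{v_0}$.
\end{lemma}
\begin{proof}
Take a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$, with $r=0$ allowed, and vectors $f_j$ with $\lambda_i(f_j)=\delta_{ij}$. For $x$ near $v_0$ choose $m_x\in M$, smoothly in $x$, with $v_0m_x=x$ and $m_{v_0}=1$. The matrix $(\lambda_i(m_xf_j))$ is invertible near $v_0$. So for any $f\in\Pi$ there are smooth functions $c_j$ on a neighborhood of $v_0$ with
\[
\lambda(m_xf)=\sum_jc_j(x)\lambda(m_xf_j)\quad(\lambda\in\Lambda),\qquad c_j(v_0)=\lambda_j(f).
\]
Take $\phi\in C_c^\infty(\Omega)$ supported in that neighborhood, with $\phi(v_0)=1$, and put
\[
f'=\phi*f-\sum_j(\phi c_j)*f_j\in\Pi_\Omega .
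\]
Let $\lambda\in\Lambda$, $m\in M$ and $x=v_0m$, so that $\lambda\circ m\in\Lambda_x$. If $\phi(x)=0$, then $\lambda(mf')=0$ by \eqref{cutoff}. Otherwise $m=hm_x$ with $h\in H$. As $\lambda\circ h\in\Lambda$, \eqref{cutoff} and the choice of the $c_j$ again give $\lambda(mf')=0$. Hence $f'=0$. Applying any $\lambda'\in\Lambda_{v_0}$ to $f'$ gives $\lambda'(f)=\sum_j\lambda'(f_j)\lambda_j(f)$. Thus $\lambda'\in\Lambda$.
\end{proof}

Let $\Xi=\Xi_v$ be the set of characters $\nu$ of $T$ with $\mh_v(\nu)\neq0$. Composition with $\iota$ shows that it is stable under inversion. For Whittaker functionals, analogues of the following result are in \cite{lm15,qiu19}.

\begin{proposition}\label{finiterank}
Suppose that $B$ has finite rank. Then $\Lambda_{v_0}=\{B(\cdot,f):f\in\Pi\}$, and
\[
B=\sum_{\nu\in\Xi}B^\nu,\qquad B^\nu(f_1,f_2)=\lambda^\nu(f_1)\overline{\lambda^\nu(f_2)},
\]
where $\lambda^\nu$ is a generator of $\mh_v(\nu)$. Moreover $B^{\nu^{-1}}(f_1,f_2)=B^\nu(\iota f_1,\iota f_2)$.
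\end{proposition}
\begin{proof}
The space of functionals $B(\cdot,f)$ is $H$-stable and separating, by \eqref{equivariance} and \eqref{plancherel}. So it is $\Lambda_{v_0}$. Thus $\Lambda_{v_0}$ is dual to the quotient of $\Pi$ by the radical of $B$, which is a finite-dimensional unitary representation of $H$. Decompose this quotient into $T$-eigenspaces. They are mutually orthogonal, they are permuted by $\iota$, and they are lines by uniqueness.
\end{proof}

\subsection{The $\SO_2$-integration}

Give $F_v^\times$ the measure $\dd^*a$ for which Tate's zeta integral of the standard test function, with value $1$ at $0$, is $\zeta_v(s)$. Do the same for $E_v^\times$, and let $\dd^*t$ be the quotient measure on $T(F_v)$. Write the local factor of the Tamagawa measure as $\dd t=c_v\,\dd^*t$, where $c_v=1$ for almost all $v$.

\begin{lemma}\label{torus}
For a character $\nu$ of $T(F_v)$, the function $L(s,\chi_{E_v})^{-1}\int_T\nu(t)\Delta(t)^s\,\dd t$, defined for $\re s>0$, continues holomorphically to $s=0$. Its value there is $2c_v$ if $\nu=1$ and $0$ otherwise. If $E$ is a field, then $\prod_vc_v=L(0,\chi_E)^{-1}$.
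\end{lemma}
\begin{proof}
As $s\to0$ we have $\int_{|a|\leq1}|a|^s\dd^*a\sim\zeta_v(s)$. Suppose that $E_v$ is split. Replacing $\Delta(a)$ by $\min(|a|,|a|^{-1})$ changes the integral by a function holomorphic for $\re s>-2$. The new integral is asymptotic to $2c_v\zeta_v(s)$ if $\nu=1$, and is regular at $0$ otherwise.

If $E_v$ is a field, then $|a|_{E_v}=|a|^2$ on $F_v^\times$. So the $\dd^*t$-volume of $T(F_v)$ is $\lim_{s\to0}\zeta_{E_v}(s)/\zeta_v(2s)=2L(0,\chi_{E_v})$, as required. The same computation applies to idele class groups, by Tate's formula for the residue at $s=0$. It shows that $[T]$ has volume $2L(0,\chi_E)$ for $\prod_v\dd^*t$, whereas its Tamagawa volume is $2$.
\end{proof}

Define, with local factors $\ml_v(s)$,
\[
\ml(s)=\zeta(2)\zeta(4)\,L(s,\Pi,\chi)/L(s,\chi_E).
\]

\begin{proposition}\label{criterion}
Suppose that $B_v$ has finite rank. If $\Xi_v\neq\emptyset$, suppose also that $\ord_{s=0}L(s,\Pi_v,\nu)$ equals $\ord_{s=0}L(s,\chi_{E_v})$ for $\nu\in\Xi_v$ and is positive for $\nu\notin\Xi_v$. Then part \emph{(1)} of the main theorem holds at $v$, and
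\begin{equation}\label{sharp}
\mpp_v^\sharp=2c_v\,\ml_v(0)^{-1}B_v^{\chi_v}\qquad(\chi_v\in\Xi_v).
\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{finiterank},
\[
\mpp_v(s;\cdot,\cdot)=\sum_{\nu\in\Xi_v}B^\nu\int_T\chi_v\nu^{-1}(t)\Delta(t)^s\,\dd t .
\]
If $\chi_v\in\Xi_v$, then $\ord_{s=0}L(s,\Pi_v,\chi_v)\leq0$, and $\ml_v(0)$ is finite and nonzero. Lemma~\ref{torus} gives \eqref{sharp}, so $\mpp_v^\sharp\neq0$. If $\chi_v\notin\Xi_v$, then either the order is positive, or $\Xi_v$ is empty and $\mpp_v$ vanishes identically.
\end{proof}

\subsection{Reduction of the period formula}\label{reduction}

We return to the global setting. Suppose that $E$ is a field, that $P\neq0$, and that Proposition~\ref{criterion} applies at all places. Then part (3) follows from the identity
\begin{equation}\label{goal}
P(f_1)\overline{P(f_2)}=2^\beta\ml^S(0)\prod_{v\in S}2^{1-\beta_v}B_v^{\chi_v}(f_{1,v},f_{2,v}),
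\end{equation}
for all large $S$ and all decomposable $f_i$ with $f_{i,v}=f_v^0$ outside $S$.

Indeed, compare \eqref{goal} for $S$ and for $S\cup\{v\}$ on a vector with nonzero period. This gives $2^{1-\beta_v}B_v^{\chi_v}(f_v^0,f_v^0)=\ml_v(0)$ for $v\notin S$, which by \eqref{sharp} says that $\mpp_v^\sharp(f_v^0,f_v^0)=2^{\beta_v}$. Substituting \eqref{sharp} into \eqref{goal} and using $\prod_vc_v=L(0,\chi_E)^{-1}$ gives the formula in (3).

\section{Saito--Kurokawa Packets}

Let $\Pi\in\SK(\pi,\mu)$ be cuspidal. The spinor norm is trivial on $U$ and is $\Nm_{E/F}$ on $T$. Twist $\Pi$ by $\mu$ composed with the spinor norm, $\chi$ by $\mu\circ\Nm_{E/F}$, and $\pi$ by $\mu$. This changes none of the quantities in the main theorem, so we assume $\mu=1$. With $\pi_\chi$ the automorphic induction of $\chi$, the function $L(s,\Pi,\chi)$ is
\begin{equation}\label{Lsk}
\frac{L(s+\frac12,\pi\times\pi_\chi)\,L(s+1,\chi)\,L(s,\chi)}
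{L(s+1,\pi,\ad)L(s+\frac32,\pi)L(s+\frac12,\pi)\,\zeta(s+2)\zeta(s+1)\zeta(s)\,L(s+1,\chi_E)}.
\end{equation}
For $\chi=1$ this gives
\begin{equation}\label{Lsk1}
\ml(s)=\frac{\zeta(2)\zeta(4)\,L(s+\frac12,\pi\otimes\chi_E)}{\zeta(s+2)\,L(s+1,\pi,\ad)\,L(s+\frac32,\pi)} .
\end{equation}

\subsection{Theta lifts from $\Mp$}

Let $N=\{n(b)\}$ be the upper unipotent subgroup of $\SL_2$, and put $\underline a=\diag(a,a^{-1})$. We use the same letters for lifts to $\Mp$. Identify $N(F_v)\bs\SL_2(F_v)$ with $F_v^2-\{0\}$ by $g\mapsto(0,1)g$. This fixes measures on the quotient and on $\SL_2(F_v)$. The product of the latter is the Tamagawa measure, and $\SL_2(\fo_v)$ has volume $\zeta_v(2)^{-1}$ for almost all $v$.

Let $\omega$ be the Weil representation of $\Mp\times G$ attached to $\psi$, with theta kernels $\theta_\phi$. For a genuine cusp form $\varphi$ and $r\in F^\times$, put
\[
\Theta(\phi,\varphi)=\int_{[\SL_2]}\overline{\varphi(g)}\,\theta_\phi(g,\cdot)\,\dd g,\qquad W_r(\varphi)=\int_{\ba/F}\varphi(n(b))\psi(-rb)\,\dd b .
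\]
A local component $\sigma_v$ of a genuine cuspidal representation has no $N(F_v)$-fixed vector in its Hilbert completion, by \cite{hm79}. The proof of Lemma~\ref{density}, with the diagonal torus in place of $M$, therefore gives
\[
(n(b)\varphi_1,\varphi_2)=\int_{F_v}\psi(rb)\,w_{r,v}(\varphi_1,\varphi_2)\,\dd r .
\]
Here the $w_{r,v}$ are positive semidefinite Hermitian forms, smooth in $r\neq0$ and integrable in $r$. They are the regularized local Whittaker integrals of \cite{qiu19}.

We quote four results. In (C) and (D), all vectors are decomposable and are the standard unramified ones outside $S$.

\begin{itemize}
\item[(A)] \emph{The packet} \cite{ps83,gan08}. $\Pi$ is the theta lift of a cuspidal $\sigma$ in the Waldspurger packet of $\pi$ with respect to $\psi$. Since $\Pi$ is cuspidal, the lift of $\sigma$ to $\SO(U)$ is zero.

\item[(B)] \emph{Whittaker coefficients} \cite{wald80,wald91}. $W_r\neq0$ on $\sigma$ if and only if every $\sigma_v$ has a nonzero Whittaker functional for $\psi(r\,\cdot)$ and $L(\frac12,\pi\otimes\chi_r)\neq0$, where $\chi_r$ is the character of $F(\sqrt r)$. The local conditions alone imply $\epsilon(\frac12,\pi\otimes\chi_r)=1$. If $U$ is isotropic and $W_1\neq0$, then the lift of $\sigma$ to $\SO(U)$ is nonzero.

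\item[(C)] \emph{The Whittaker period formula} \cite{bm07,qiu19}, applied to $\psi(d\,\cdot)$. If $W_d\neq0$ on $\sigma$, then
\[
W_d(\varphi_1)\overline{W_d(\varphi_2)}=\frac{\zeta^S(2)L^S(\frac12,\pi\otimes\chi_E)}{2L^S(1,\pi,\ad)}\prod_{v\in S}w_{d,v}(\varphi_{1,v},\varphi_{2,v}).
\]

\item[(D)] \emph{The Rallis inner product formula} \cite{gqt14,qiu14}. We have
\[
\big(\Theta(\phi_1,\varphi_1),\Theta(\phi_2,\varphi_2)\big)=\frac{2L^S(\frac32,\pi)}{\zeta^S(2)\zeta^S(4)}\prod_{v\in S}Z_v,
\]
where $Z_v=\int_{\SL_2(F_v)}\overline{(g\varphi_{1,v},\varphi_{2,v})}\,(\omega(g)\phi_{1,v},\phi_{2,v})\,\dd g$. The factor $2$ is the ratio of the volumes of $[G]$ and of $[\mathrm O(V)]$, over which the inner product is taken in \cite{gqt14}.
\end{itemize}

Write $\Theta=\otimes\theta_v$, where the values of $\theta_v$ span a dense subspace of $\Pi_v$ and unramified data give $f_v^0$. Then (D) says that
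\begin{equation}\label{kappa}
\big(\theta_v(\phi_{1,v},\varphi_{1,v}),\theta_v(\phi_{2,v},\varphi_{2,v})\big)=\kappa_vZ_v,\qquad\prod_{v\in S}\kappa_v=\frac{2L^S(\frac32,\pi)}{\zeta^S(2)\zeta^S(4)} .
\end{equation}
If $d$ is a square, then $U$ is isotropic. So by (A) and (B), $W_d\neq0$ forces $E$ to be a field.

\subsection{Global Bessel periods}

The partial Fourier transform $\phi\mapsto\int\phi(zv_++x+y_1v_-)\psi(zy_2)\,\dd z$ realizes $\omega$ on Schwartz functions $\phi(x;y)$ of $x\in U$ and of a row vector $y=(y_1,y_2)$. In this model $\Mp$ acts on $x$ by the Weil representation $\omega_U$, and on $y$ by right translation. Locally and globally, put $\Psi_\phi(g,x)=\omega(g)\phi(x;(0,1))$. Then
\begin{equation}\label{mixed}
\begin{gathered}
\Psi_\phi(n(b)g,x)=\psi(bq(x))\Psi_\phi(g,x),\qquad \Psi_{\omega(u)\phi}(g,x)=\psi_x(u)^{-1}\Psi_\phi(g,x),\\
\Psi_{\omega(t)\phi}(g,v_0)=\Psi_\phi(g,v_0)\qquad(u\in U,\ t\in T).
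\end{gathered}
\end{equation}
The terms of $\theta_\phi$ with $y=0$ are $U(\ba)$-invariant, and the other $y$ form one $\SL_2(F)$-orbit. Hence $\int_{[U]}\theta_\phi(g,u)\psi_{v_0}(u)\,\dd u=\sum_{\gamma\in N(F)\bs\SL_2(F)}\Psi_\phi(\gamma g,v_0)$. This yields the familiar formula
\begin{equation}\label{unfoldtheta}
\ell_{v_0}\big(\Theta(\phi,\varphi)\big)=\int_{N(\ba)\bs\SL_2(\ba)}\overline{W_d(g\varphi)}\,\Psi_\phi(g,v_0)\,\dd g .
\end{equation}
In particular $\ell_{v_0}$ is $T(\ba)$-invariant.

\subsection{Local Bessel periods}

We fix $v$, put $k=F_v$ and drop subscripts.

\begin{proposition}\label{sklocal}
For $f_i=\theta(\phi_i,\varphi_i)$ and $x\in U^\circ$ we have $B_x(f_1,f_2)=\kappa J_x$, where
\[
J_x=\iint_{(N\bs\SL_2)^2}\overline{w_{q(x)}(g_1\varphi_1,g_2\varphi_2)}\,\Psi_{\phi_1}(g_1,x)\overline{\Psi_{\phi_2}(g_2,x)}\,\dd g_1\dd g_2 .
\]
\end{proposition}
\begin{proof}
Write $g_i=\underline{a_i}k_i$, with $k_i$ in the standard maximal compact subgroup. Put $y_i=(0,1)g_i$ and
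\[
\Psi_i(g_i)=\Psi_{\phi_i}(g_i,\cdot)=\omega_U(g_i)\big(\phi_i(\cdot\,;y_i)\big)\in\ms(U).
\]
The quantity $|\Psi_{\phi_i}(g_i,x)|=|a_i|^{3/2}|\omega(k_i)\phi_i(a_ix;(0,a_i^{-1}))|$ decreases rapidly as $|a_i|$ tends to $0$ or $\infty$, locally uniformly in $x\neq0$. For finite $v$ it has compact support in $a_i$. For infinite $v$ the factor $w_{q(x)}$ grows at most polynomially, by the bounds in the proof of Lemma~\ref{density}. So $J_x$ converges and is continuous on $U^\circ$. We claim that $J$ is integrable and that $Z=\int_UJ_x\,\dd x$.

For $\xi_1,\xi_2\in\ms(U)$ we have $|(\omega_U(\underline a)\xi_1,\xi_2)|\leq|a|^{3/2}\|\xi_1\|_\infty\|\xi_2\|_1$. By the Cartan decomposition,
\[
|(\omega_U(g)\xi_1,\xi_2)|\leq\|g\|^{-3/2}\|\xi_1\|'\|\xi_2\|'
\]
for a continuous seminorm $\|\cdot\|'$. Here the norm of a matrix or row vector is the largest absolute value of an entry. Since $\|g_2^{-1}n(b)g_1\|\gg\max(1,|b|\|y_1\|\|y_2\|)$, it follows that
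\begin{equation}\label{majorant}
\int_N\big|(\Psi_1(ng_1),\Psi_2(g_2))\big|\,\dd n\leq D_1(y_1)D_2(y_2),\qquad D_i(y)=C\,\frac{\|\phi_i(\cdot\,;y)\|'}{\|y\|}\in L^1(k^2).
\end{equation}
Now $(\omega(g)\phi_1,\phi_2)=\int_{N\bs\SL_2}(\Psi_1(g_2g),\Psi_2(g_2))\,\dd g_2$. Insert this in $Z$ and substitute $g_2g=ng_1$. As the matrix coefficients of $\sigma$ are bounded, \eqref{majorant} justifies Fubini's theorem, and
\[
Z=\iint_{(N\bs\SL_2)^2}I(g_1,g_2)\,\dd g_1\dd g_2,\qquad I(g_1,g_2)=\int_N\overline{(ng_1\varphi_1,g_2\varphi_2)}\,(\Psi_1(ng_1),\Psi_2(g_2))\,\dd n .
\]

By \eqref{mixed}, the second factor in $I$ is the Fourier transform of the finite measure $q_*\big(\Psi_1(g_1)\overline{\Psi_2(g_2)}\,\dd x\big)$ on $k$. This transform is integrable, so the measure has a bounded continuous density $j(r)$, given by Fourier inversion. Expressing the first factor through the integrable function $w_r$, we obtain
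\begin{equation}\label{parseval}
I(g_1,g_2)=\int_k\overline{w_r(g_1\varphi_1,g_2\varphi_2)}\,j(r)\,\dd r
=\int_U\overline{w_{q(x)}(g_1\varphi_1,g_2\varphi_2)}\,\Psi_{\phi_1}(g_1,x)\overline{\Psi_{\phi_2}(g_2,x)}\,\dd x,
\end{equation}
provided that the last integrand is nonnegative or integrable. It is nonnegative when the two triples $(\phi_i,\varphi_i,g_i)$ coincide. Thus \eqref{majorant} gives
\[
\int_Uw_{q(x)}(g_i\varphi_i,g_i\varphi_i)\,|\Psi_{\phi_i}(g_i,x)|^2\,\dd x\leq\|\varphi_i\|^2D_i(y_i)^2 .
\]
By the Cauchy--Schwarz inequality, the last integrand in \eqref{parseval} then always has $L^1$-norm at most $\|\varphi_1\|\|\varphi_2\|D_1(y_1)D_2(y_2)$. So \eqref{parseval} holds in general, and we may integrate over $g_1,g_2$ before $x$. This proves the claim.

Apply the claim to $\omega(u)\phi_1$. By \eqref{kappa} and \eqref{mixed}, it gives $(uf_1,f_2)=\kappa\int_U\psi_x(u)^{-1}J_x\,\dd x$. Hence $\rho_{f_1,f_2}=\kappa J_x\,\dd x$.
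\end{proof}

\subsection{The global formula}

\begin{theorem}
The main theorem holds for cuspidal $\Pi\in\SK(\pi,\mu)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{sklocal} and \eqref{mixed}, every functional $B_v(\cdot,f)$ is $T(F_v)$-invariant. So $B_v$ has rank at most one, and Proposition~\ref{finiterank} gives $\Xi_v\subset\{1\}$. Moreover $\Xi_v\neq\emptyset$ implies $B_v\neq0$, and hence $w_{d,v}\neq0$.

Since $\pi_v$ is unitary and generic, the only local factors in \eqref{Lsk} that can have a pole at $0$ are $L(s,\chi_v)$ and $\zeta_v(s)$. Their quotient is $L(s,\chi_{E_v})$ if $\chi_v=1$, and vanishes at $0$ otherwise. So Proposition~\ref{criterion} applies, and (1) follows.

Suppose that $P\neq0$. Then all $\mh_v(\chi_v)$ are nonzero, so $\chi=1$. Also $W_d\neq0$ by \eqref{unfoldtheta}. Hence $E$ is a field and $L(\frac12,\pi\otimes\chi_E)\neq0$. By \eqref{Lsk1}, $L(0,\Pi,\chi)$ is finite and nonzero.

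Conversely, suppose that all $\mh_v(\chi_v)$ are nonzero and that $L(s,\Pi,\chi)$ does not vanish at $0$, a pole being allowed. Then $\chi=1$, and the forms $w_{d,v}$ supply nonzero local Whittaker functionals. By (B), $L(s+\frac12,\pi\otimes\chi_E)$ has even order at $0$. Since $L(s,\chi_E)$ has at most a simple pole, \eqref{Lsk1} shows that this order is zero. So $W_d\neq0$, $E$ is a field, and $P=2\ell_{v_0}$.

For $v\notin S$, the function $\Psi_{\phi_v}(\cdot,v_0)$ is supported on $N(F_v)\SL_2(\fo_v)$, because both $av_0$ and $a^{-1}$ must be integral at a point $\underline ak$ of its support. So these places contribute $\zeta^S(2)^{-1}$ to \eqref{unfoldtheta}. For $f_i=\Theta(\phi_i,\varphi_i)$, (C) now gives
\[
P(f_1)\overline{P(f_2)}=\frac4{\zeta^S(2)^2}\cdot\frac{\zeta^S(2)L^S(\frac12,\pi\otimes\chi_E)}{2L^S(1,\pi,\ad)}\prod_{v\in S}J_{v_0,v}.
\]
By Proposition~\ref{sklocal} and \eqref{kappa}, this equals
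\[
\frac{\zeta^S(4)L^S(\frac12,\pi\otimes\chi_E)}{L^S(1,\pi,\ad)L^S(\frac32,\pi)}\prod_{v\in S}B_v(f_{1,v},f_{2,v})=\ml^S(0)\prod_{v\in S}B_v(f_{1,v},f_{2,v}).
\]
By linearity and continuity we obtain \eqref{goal}. Its right side is a nonzero form, so $P\neq0$. This proves (2) and (3).
\end{proof}

\section{Soudry Packets on $\SO(3,2)$ and $\SO(4,1)$}

Let $\Pi\in\So(\eta)$ be cuspidal, and write $K=F(\sqrt{d_K})$. Now
\begin{equation}\label{Lso}
L(s,\Pi,\chi)=\frac{L(s,\pi_\eta\times\pi_\chi)\,L(s+1,\pi_\eta\times\pi_\chi)}{L(s+1,\chi_K)L(s+1,\chi_E)\prod_{i=0}^2\zeta(s+i)L(s+i,\eta^2)} .
\end{equation}
If $E_v=K_v$, then $L(s,\pi_{\eta_v}\times\pi_{\chi_v})=L(s,\chi_v\eta_v)L(s,\chi_v\eta_v^{-1})$. Also $L(s,\eta_v^2)=L(s,\eta_v^{-2})$, by Galois conjugation. So for $E=K$ and $\chi=\eta^{\pm1}$,
\begin{equation}\label{Lso1}
\ml(0)=\frac{\zeta(4)}{L(1,\chi_K)L(2,\eta^2)} .
\end{equation}

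\subsection{The unramified components}

Let $v$ be a finite place of odd residue characteristic at which all data are unramified. Put $k=F_v$, with integers $\fo$, uniformizer $\varpi$ and residue field of order $p$. Define real numbers $\tau_l$ by $L(s,\eta_v)=\sum_l\tau_lp^{-ls}$, with $\tau_l=0$ for $l<0$. For nonzero $x\in U(k)$, let $l(x)$ be the largest $l$ with $x\in\varpi^lU(\fo)$.

\begin{lemma}\label{unramified}
\emph{(i)} There is a constant $b_v>0$ such that, for $x\in U^\circ(k)$,
\[
B_x(f_v^0,f_v^0)=\begin{cases}b_v\,\tau_{l(x)}^2\,|q(x)|^{-1/2},&q(x)\in d_Kk^{\times2},\\0,&\text{otherwise}.\end{cases}
\]
\emph{(ii)} If $K_v$ is split, then $\Pi_v$ has no Whittaker model. If $E_v$ is also split, then $\Xi_v\subset\{\eta_v,\eta_v^{-1}\}$.
\end{lemma}
\begin{proof}
Identify $G$ with $\PGSp_4$ over $\fo$. Then $u\in U$ is a symmetric matrix, acting on $k^2\times k^2$ by $(y,y')\mapsto(y,y'+yu)$. The variable $x$ is a binary quadratic form, with $\psi_x(u)=\psi(\Tr xu)$, and $q(x)$ is its discriminant up to the square of a unit.

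For $X=(X_1,X_2)\in K_v^2$, let $n_X$ be the binary form $(\alpha_1,\alpha_2)\mapsto\Nm(\alpha_1X_1+\alpha_2X_2)$. Let $K_v^1$ be the group of elements of norm one, and let $\phi^0$ be the characteristic function of the integral points of $K_v^2$. Put
\[
\Phi^0(X)=\int_{K_v^1}\phi^0(hX)\eta_v(h)\,\dd h .
\]
We first show that, up to a positive constant,
\begin{equation}\label{spherical}
(uf_v^0,f_v^0)=\int_{K_v^1\bs K_v^2}\psi_{n_X}(u)^{-1}|\Phi^0(X)|^2\,\dd X .
\end{equation}

\emph{Split places.} Write $\eta_v=(\xi,\xi^{-1})$. The Satake parameter of $\Pi_v$ consists of the four characters $\xi^{\pm1}|\cdot|^{\pm1/2}$. So $\Pi_v$ is the spherical summand of the unitary representation on functions on $k^4-\{0\}$ given by
\[
f(cY)=\xi(c)^{-2}|c|^{-2}f(Y),\qquad(gf)(Y)=\xi(\mathrm{sim}\,g)\,|\mathrm{sim}\,g|\,f(Yg),
\]
where $\mathrm{sim}$ is the similitude character. This representation is induced from a character of the Klingen parabolic subgroup, so it has no Whittaker model by Rodier's heredity theorem \cite{rodier73}.

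The $L^2$ Fourier transform $\Phi(y,z)=\int f(y,y')\psi(y'\cdot z)\,\dd y'$ carries it isometrically to functions of $X=(y,z)\in K_v^2$ that satisfy $\Phi(cy,c^{-1}z)=\xi(c)^{-2}\Phi(y,z)$ and are square integrable modulo $K_v^1$. There $u$ acts by multiplication by $\psi_{n_X}(u)^{-1}$. The spherical vector $\int_{k^\times}1_{\fo^4}(cY)\xi(c)^2|c|^2\dd^*c$ goes to $\Phi^0$. This proves \eqref{spherical}.

The form $n_X$ is the product of the linear forms $y$ and $z$, so every form of nonzero square discriminant occurs. By Gauss' lemma, $\Phi^0(X)$ is zero if $l=l(n_X)$ is negative, and is otherwise a sum of $l+1$ consecutive powers of $\xi(\varpi)^2$. Hence $|\Phi^0(X)|=|\tau_l|$.

\emph{Inert places.} Here $\eta_v=1$ and $\Phi^0=\phi^0$. The Satake parameter consists of $|\cdot|^{\pm1/2}$ and $\chi_K|\cdot|^{\pm1/2}$. So $\Pi_v$ is the spherical constituent of the representation induced from the quasi-character $\chi_K(a)|a|^{-1/2}$ of $Q$. The pullback of this induced representation to $\Sp_4(k)$ is the representation $\mathcal I$ induced from $\chi_K(\det)|\det|^{-1/2}$ on the Siegel parabolic subgroup.

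Let $\omega'$ be the Weil representation of $\Sp_4(k)$ on $\ms(K_v^2)$ in which $u$ acts by $\psi_{n_X}(u)^{-1}$. An $\Sp_4(\fo)$-fixed vector is supported where $n_X$ is integral, that is, on integral $X$. The same is true of its Fourier transform. So the fixed vector $\phi^0$ is unique up to scalars, and is a Hecke eigenvector. The map $\phi\mapsto\big(g\mapsto\omega'(g)\phi(0)\big)$ intertwines $\omega'$ with $\mathcal I$ and does not kill $\phi^0$. Thus $(\omega'(g)\phi^0,\phi^0)$ is the spherical function of $\mathcal I$, which is $(gf_v^0,f_v^0)$. This proves \eqref{spherical}.

A primitive form represents a unit, and the norms from $K_v^\times$ are the elements of even valuation. So a form $x$ of discriminant in $d_Kk^{\times2}$ is an $n_X$ exactly when $l(x)$ is even. Correspondingly, $\tau_l$ is $1$ for even $l\geq0$ and is $0$ otherwise.

\emph{Conclusion.} The group $\GL_2(k)$ acts simply transitively on the $X$ with $n_X$ nondegenerate. It scales both $\dd X$ and $|q(x)|^{-1/2}\dd x$ by $|\det|^2$. So $X\mapsto n_X$ carries the measure of $K_v^1\bs K_v^2$ to a multiple of $|q(x)|^{-1/2}\dd x$ on its image. With \eqref{spherical} and the values of $\Phi^0$, this gives (i).

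For the last assertion we may conjugate by $M(k)$ and take $v_0$ to be the form $\alpha_1\alpha_2$. Modulo $K_v^1$, its fiber consists of $(y,z)=(e_1,e_2)$ and $(e_2,e_1)$. Smooth vectors $\Phi$ are locally constant near these points, so $B$ is proportional to
\[
\Phi_1\overline{\Phi_2}(e_1,e_2)+\Phi_1\overline{\Phi_2}(e_2,e_1).
\]
For $t=\diag(t_1,t_2,t_2,t_1)\in T$ we have
\[
(t\Phi)(e_1,e_2)=\xi(t_1t_2)\Phi(t_1e_1,t_1^{-1}e_2)=\xi(t_2/t_1)\Phi(e_1,e_2),
\]
and the inverse character appears at $(e_2,e_1)$. Proposition~\ref{finiterank} now gives $\Xi_v\subset\{\eta_v^{\pm1}\}$.
\end{proof}

\begin{lemma}\label{euler}
If $E_v=K_v$ and $s>0$, then
\[
\frac{\zeta_v(1)}{L(1,\chi_{K_v})}\cdot2\int_{\Omega_v}\tau_{l(x)}^2|q(x)|^{\frac{s-1}2}\,\dd x=\frac{\zeta_v(1+s)\,\zeta_v(2+s)\,L(2+s,\eta_v^2)}{\zeta_v(2)\,\zeta_v(4+2s)} .
\]
\end{lemma}
\begin{proof}
Put $\epsilon=\chi_{K_v}(\varpi)$. Modulo $\varpi$, the form $q$ has $p^2-1$ nontrivial zeros, and it takes each nonzero value in the square class of $d_K$ exactly $p^2+\epsilon p$ times. By Hensel's lemma, the image under $q$ of $\dd x$ on $\{l(x)=0\}$ has density $1-p^{-2}$ on $\varpi\fo$ and $1+\epsilon p^{-1}$ on $d_K\fo^{\times2}$. Twice the integral over $l(x)=0$ is therefore
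\[
(1-p^{-1})\Big(1+\epsilon p^{-1}+(1-p^{-2})\sum_{j\geq1}p^{-j(1+s)}\Big)=\frac{L(1,\chi_{K_v})}{\zeta_v(1)\zeta_v(2)}\cdot\frac{\zeta_v(1+s)}{L(2+s,\chi_{K_v})} .
\]
By homogeneity, summing over all values of $l(x)$ multiplies this by
\[
\sum_l\tau_l^2p^{-l(2+s)}=\frac{\zeta_v(2+s)L(2+s,\chi_{K_v})L(2+s,\eta_v^2)}{\zeta_v(4+2s)},
\]
which is Rankin's identity for $\pi_{\eta_v}\times\pi_{\eta_v}$.
\end{proof}

\subsection{Global Bessel periods}

\begin{proposition}\label{soglobal}
For $x\in U(F)$, the functional $\ell_x$ is nonzero on $\Pi$ if and only if $q(x)\in d_KF^{\times2}$, and such $x$ exist. The period $P_\chi$ is nonzero if and only if $E=K$ and $\chi=\eta^{\pm1}$.
\end{proposition}
\begin{proof}
Cuspidality gives $\ell_0=0$. Let $x\neq0$ be isotropic, and let $N_x$ be its stabilizer in $\SO(U)$, a one-dimensional unipotent group. Expand $n\mapsto\ell_x(nf)$ in a Fourier series on $[N_x]$. The nonconstant terms are Whittaker coefficients of $f$, and they vanish by Lemma~\ref{unramified}(ii). The constant term contains an integral of $f$ over $[N_xx^\perp]$. As $N_xx^\perp$ is the unipotent radical of the stabilizer of the plane $Fv_++Fx$, this term vanishes too. So $\ell_x=0$.

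Let $q(x)\neq0$ and $\ell_x\neq0$. For almost all $v$ there is then a $\lambda\in\Lambda_x$ with $\lambda(f_v^0)\neq0$. If $q(x)\notin d_KF_v^{\times2}$, choose $\phi\in C_c^\infty(xM(F_v))$ with $\phi(x)=1$. By \eqref{cutoff} and Lemma~\ref{unramified}(i), the vector $\phi*f_v^0$ has norm zero, although $\lambda$ does not vanish on it. This is absurd. So $q(x)/d_K$ is a square at almost all places, and hence in $F$. The $x$ with this property form at most one $M(F)$-orbit, and some $\ell_x$ is nonzero. The first assertion now follows from \eqref{automorphy}.

Let $E=K$ and $P_\chi\neq0$. Then $\chi_v=\eta_v^{\pm1}$ for almost all $v$. At split places this is Lemma~\ref{unramified}(ii), and at unramified inert places both characters are trivial. Thus
\[
L^S(s,\chi\eta)L^S(s,\chi\eta^{-1})=\zeta_K^S(s)L^S(s,\eta^2).
\]
The right side has a pole at $s=1$, so $\chi=\eta^{\pm1}$. Conversely, $\ell_{v_0}\neq0$, so some $P_\chi$ is nonzero. By \eqref{automorphy}, both $P_\eta$ and $P_{\eta^{-1}}$ are nonzero.
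\end{proof}

\subsection{Local Bessel periods}

The global Fourier expansion now determines the Bessel functionals at every place.

\begin{proposition}\label{solocal}
For every $v$, the form $B_v$ has finite rank. The set $\Xi_v$ is $\{\eta_v,\eta_v^{-1}\}$ if $E_v=K_v$, and is empty otherwise.
\end{proposition}
\begin{proof}
Suppose that $f_v\in\Pi_v$ satisfies $\ell_x(f_v\otimes f^v)=0$ for all $x\in U(F)$ and all $f^v\in\otimes_{v'\neq v}\Pi_{v'}$. Then $f_v\otimes f^v$ vanishes on $G(F)G(\ba^v)$, where $\ba^v$ denotes the adeles away from $v$. This set is dense by weak approximation, so $f_v=0$.

If $E_v\neq K_v$, then no $x$ with $\ell_x\neq0$ lies in $\Omega_v$. By \eqref{cutoff} and the preceding remark, $(\Pi_v)_{\Omega_v}=0$. So the zero subspace is separating, and $\Lambda_{v_0}=0$ by Lemma~\ref{separating}. In particular $B_v=0$.

If $E_v=K_v$, then $\Omega_v$ contains a rational point $x$ with $\ell_x\neq0$. The assertion is invariant under conjugation by $M(F_v)$, so we may assume that $v_0=x$ and $E=K$. By uniqueness, the functionals $f_v\mapsto P_\eta(f_v\otimes f^v)$ are multiples of one nonzero $\lambda_v\in\mh_v(\eta_v)$. Suppose that $\lambda_v(mf_v)=0$ for all $m\in M(F_v)$. Then $P_\eta(\gamma(f_v\otimes f^v))=0$ for all $\gamma\in M(F)$ and all $f^v$. Since $\ell_{v_0}=\frac12\sum_\chi P_\chi$, Proposition~\ref{soglobal} and \eqref{automorphy} show that all $\ell_x(f_v\otimes f^v)$ vanish. So $f_v=0$. Thus the $H$-stable space spanned by $\lambda_v$ and $\lambda_v\circ\iota$ is separating, and it equals $\Lambda_{v_0}$. As each $B_v(\cdot,f)$ lies in $\Lambda_{v_0}$, both assertions follow.
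\end{proof}

\subsection{The period formula}

\begin{theorem}
The main theorem holds for cuspidal $\Pi\in\So(\eta)$.
\end{theorem}
\begin{proof}
If $E_v=K_v$, then by \eqref{Lso} the function $L(s,\Pi_v,\chi_v)$ has the same order at $0$ as
\[
\frac{L(s,\chi_v\eta_v)L(s,\chi_v\eta_v^{-1})}{\zeta_v(s)L(s,\eta_v^2)} .
\]
This quotient is $L(s,\chi_{K_v})$ if $\chi_v=\eta_v^{\pm1}$, and vanishes at $0$ otherwise. So Propositions~\ref{criterion} and~\ref{solocal} give (1).

If all $\mh_v(\chi_v)$ are nonzero, then $E_v=K_v$ and $\chi_v=\eta_v^{\pm1}$ everywhere. As in the proof of Proposition~\ref{soglobal}, it follows that $E=K$ and $\chi=\eta^{\pm1}$. So $P\neq0$, and $L(0,\Pi,\chi)$ is finite and nonzero by \eqref{Lso1}. Since $P\neq0$ implies that all $\mh_v(\chi_v)$ are nonzero, this proves (2).

For (3) we may take $E=K$ and $\chi=\eta$, because $\So(\eta)=\So(\eta^{-1})$. By uniqueness and Proposition~\ref{finiterank}, there is a constant $C_S$ such that, for all decomposable vectors,
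\begin{equation}\label{factor}
P(f_1)\overline{P(f_2)}=C_S\prod_{v\in S}B_v^{\eta_v}(f_{1,v},f_{2,v})\prod_{v\notin S}\frac{B_v^{\eta_v}(f_{1,v},f_{2,v})}{B_v^{\eta_v}(f_v^0,f_v^0)} .
\end{equation}
One test vector determines $C_S$. Take $f=\otimes f_v$, with $f_v$ a unit vector in $(\Pi_v)_{\Omega_v}$ for $v\in S$ and $f_v=f_v^0$ elsewhere. For $s>0$ put
\[
R(s)=\int_{[M]}\int_{[U]}|f(um)|^2\,\dd u\,|m|^s\,\dd m .
\]
All integrands below are nonnegative, so we may rearrange freely.

Parseval's identity on $[U]$ and on $[T]$, with Proposition~\ref{soglobal} and $[H:T]=2$, gives
\begin{align*}
\int_{[U]}|f(um)|^2\,\dd u&=\frac12\sum_{\gamma\in T(F)\bs M(F)}|\ell_{v_0}(\gamma mf)|^2,\\
\int_{[T]}|\ell_{v_0}(tmf)|^2\,\dd t&=\frac12\sum_{\nu\in\{\eta,\eta^{-1}\}}|P_\nu(mf)|^2 .
\end{align*}
The last sum has $2^{2-\beta}$ terms, which are interchanged by $m\mapsto\iota m$. Therefore
\begin{equation}\label{unfold}
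R(s)=2^{-\beta}\int_{T(\ba)\bs M(\ba)}|P(mf)|^2|m|^s\,\dd m .
\end{equation}

In the same way, $B_v$ is a sum of $2^{2-\beta_v}$ forms $B_v^\nu$ interchanged by $\iota$. So \eqref{equivariance} and \eqref{localmeasure} give
\begin{equation}\label{localunfold}
\int_{T(F_v)\bs M(F_v)}B_v^{\eta_v}(mf_v,mf_v)|m|^s\,\dd m_v=2^{\beta_v-1}\int_{\Omega_v}B_x(f_v,f_v)\,|q(x)/d|^{s/2}\,\dd x .
\end{equation}
For $v\in S$ the last integrand has compact support, and by \eqref{plancherel} the right side tends to $2^{\beta_v-1}$ as $s\to0$. For $v\notin S$ we have $|d|=1$ and $\iota f_v^0=f_v^0$, so that $B_v^{\eta_v}(f_v^0,f_v^0)=2^{\beta_v-2}b_v$. By Lemma~\ref{unramified}(i), the quotient of \eqref{localunfold} by this number is $2\int_{\Omega_v}\tau_{l(x)}^2|q(x)|^{(s-1)/2}\dd x$.

Insert \eqref{factor} and \eqref{globalmeasure} in \eqref{unfold}, and apply Lemma~\ref{euler}. As $s\to0^+$, we obtain
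\[
R(s)=2^{-\beta}C_S\,\frac{L^S(1,\chi_K)}{\Res_{z=1}\zeta^S(z)}\cdot\frac{\zeta^S(1+s)\zeta^S(2+s)L^S(2+s,\eta^2)}{\zeta^S(2)\zeta^S(4+2s)}\prod_{v\in S}\big(2^{\beta_v-1}+o(1)\big).
\]
In particular $R(s)$ is finite. The part of $R(s)$ with $|m|>1$ decreases as $s$ decreases, so it stays bounded. Lemma~\ref{equi} then gives $sR(s)\to(f,f)=1$. Hence
\[
C_S=2^\beta\,\frac{\zeta^S(4)}{L^S(1,\chi_K)L^S(2,\eta^2)}\prod_{v\in S}2^{1-\beta_v}=2^\beta\ml^S(0)\prod_{v\in S}2^{1-\beta_v}.
\]
With this value, \eqref{factor} gives \eqref{goal}, and (3) follows.
\end{proof}

\end{document}
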